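# A short proof of the maximal characterisation of local Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martini, Meda and Vallarino proved that, on a complete Riemannian manifold with positive injectivity radius and Ricci curvature bounded below, the atomic local Hardy space $\mathfrak h^1$ is characterised by the radial maximal function of any approximation of the identity. We give a short self-contained proof, consisting of one recursion, a telescoping sum and the Hahn–Banach theorem. It uses no grand maximal function, Calderón–Zygmund decomposition, charts or Euclidean Hardy space theory. It works on every locally doubling metric measure space.

## 1. Introduction

### The theorem

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that every open ball has measure $V(x,r)=\mu(B(x,r))\in(0,\infty)$. We write $dx$ for $d\mu(x)$. Assume that $X$ is *locally doubling*:
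$$\sup_{x\in X,\ 0<r\le R}\frac{V(x,2r)}{V(x,r)}<\infty\qquad\text{for every }R>0.$$
Then an $\varepsilon$-separated set has finitely many points in each ball, so $X$ is separable.

An *atom* is a function $a$ that vanishes outside a ball $B$ of radius $r\le1$, satisfies $\|a\|_2\le\mu(B)^{-1/2}$, and has integral zero if $r<1$. The space $\mathfrak h^1(X)$ consists of the sums $\sum\lambda_ia_i$ of atoms with $\sum|\lambda_i|<\infty$. Its norm is the infimum of $\sum|\lambda_i|$.

For a measurable kernel $K_t(x,y)$, $0<t\le1$, put
$$K_tf(x)=\int K_t(x,y)f(y)\,dy,\qquad K_*f=\sup_{0<t\le1}|K_tf|.$$
If a supremum over $t$ is not measurable, its integral means the upper integral. Fix $\gamma\in(0,1]$, let
$$\Gamma_t(x,y)=\frac1{V(x,t+d(x,y))}\Big(\frac t{t+d(x,y)}\Big)^\gamma,$$
and consider the following conditions, with constants $C,c>0$:

- **(K1)** $0\le K_t(x,y)\le C\,\Gamma_t(x,y)$.
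- **(K2)** $K_t(x,x)\ge c/V(x,t)$.
- **(K3)** $|K_t(x,y)-K_t(x,z)|\le C\Big(\dfrac{d(y,z)}{t+d(x,y)}\Big)^\gamma\Gamma_t(x,y)$ whenever $4d(y,z)\le t+d(x,y)$.

Call a complex kernel $R$ *negligible* if $\operatorname{ess\,sup}_y\int\sup_t|R_t(x,y)|\,dx<\infty$. An *approximation of the identity* is the sum of a negligible kernel and a kernel that satisfies (K1)–(K3) and vanishes for $d(x,y)>\lambda$, for some $\lambda>0$. No normalisation is assumed, and no regularity in $x$ or $t$.

**Theorem 1.** *Let $K$ be an approximation of the identity on a locally doubling space $X$. Then $\mathfrak h^1(X)=\{f\in L^1:K_*f\in L^1\}$, and*
$$C^{-1}\|f\|_{\mathfrak h^1}\le\|f\|_1+\|K_*f\|_1\le C\|f\|_{\mathfrak h^1}.$$

On a complete $n$-manifold with positive injectivity radius and Ricci curvature bounded below, $V(x,r)\asymp r^n$ for bounded $r$. Our definitions are then those of [MMV, Definitions 2.2, 4.1, 4.2], and Theorem 1 is the main theorem of that paper [MMV, Theorem 4.15].

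### Previous results

Goldberg [Go] introduced $\mathfrak h^1(\mathbb R^n)$ and proved its maximal and atomic characterisations. Taylor [Ta] treated the grand maximal function on manifolds of strongly bounded geometry. Meda and Volpi [MV] studied the atomic space on locally doubling spaces.

The only proof I know of the theorem of [MMV] is the original one. It has three layers.

1. A local version of Uchiyama's decomposition of Hölder cut-offs [U1], together with a Carleson-type embedding, bounds the grand maximal function in terms of $K_*f$.
2. Partitions of unity and harmonic coordinates transfer the problem to $\mathbb R^n$.
3. Goldberg's theorems produce Euclidean atoms, and the theory of ions [MV] carries them back.

On globally doubling spaces, Uchiyama's method was extended in [GLY]. Proofs based on Calderón reproducing formulae are given in [YZ, HYY], for kernels that are normalised and regular in both variables. These proofs also pass through the grand maximal function and its atomic decomposition.

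An older route is by duality, through Carleson's representation of a BMO function as a bounded function plus a superposition of kernels [Ca]. See also [U2, GJ] and [CW, pp. 641–642]. These works concern $\mathbb R^n$, or doubling spaces with additional hypotheses.

### What is new

I take the duality viewpoint from Carleson. From Uchiyama [U1] I take two ideas: correct an error scale by scale according to its sign, and place the kernels at points where $K_*f$ is small.

The new step is Proposition 3. It applies the sign correction directly to a function of bounded mean oscillation, and only where the error exceeds a fixed threshold. Each correction then lowers the $L^1$ size of the remainder by a definite amount, so the total cost telescopes. This argument and a short application of Hahn–Banach replace all three layers above. The only result of harmonic analysis used in proving Theorem 1 is the Hardy–Littlewood maximal theorem, and it is needed only for the easy inequality.

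The proof needs only local doubling. It therefore also answers the question, raised in the introduction of [MMV], of whether the characterisation holds in that generality.

Sections 2–4 contain the entire proof. The two appendices are not needed for it. Appendix A recovers the heat and Poisson characterisations, now without the injectivity radius assumption. Appendix B gives a short proof of the pointwise inequality [MMV, Theorem 3.4], which our main argument bypasses.

Constants $C,c>0$ may change from line to line. They depend only on the doubling constants and the constants in the definition of $K$.

## 2. Preliminaries and the easy inequality

**Cutting off.** Let $\chi(x,y)=\min\{1,(2-8d(x,y))_+\}$. If $K$ satisfies (K1)–(K3) for $d(x,y)\le1$, then $\chi K$ satisfies them everywhere. Indeed, both terms on the left of (K3) vanish for $\chi K$ if $d(x,y)>1$. Otherwise we use
$$|\chi(x,y)-\chi(x,z)|\le 8d(y,z)\le\frac{16\,d(y,z)}{t+d(x,y)}.$$
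If $K$ satisfies (K1) and vanishes for $d(x,y)>\lambda$, then $(1-\chi)K$ is negligible, being at most $C\mathbf 1_{\{d(x,y)\le\lambda\}}/V(y,\lambda+1)$.

A negligible kernel satisfies $\|R_*f\|_1\le C\|f\|_1$. So in proving Theorem 1 we may assume that **$K$ satisfies (K1)–(K3) and vanishes for $d(x,y)\ge1/4$.**

**Averages.** We identify kernels with their integral operators, and write $T^*h(y)=\int T(x,y)h(x)\,dx$. Let $B_j(x)=B(x,2^{-j})$, and for $j,k\ge1$ put
$$A_j(x,y)=\frac{\mathbf 1_{B_j(x)}(y)}{\mu(B_j(x))},\qquad P_k=\sum_{j=1}^k2^{-\gamma(k-j)}A_j.$$
Let $D$ be the doubling constant for radii $r\le1$. Then
$$A_j(x,y)\le D\,A_j(y,x),\qquad\text{and hence}\qquad P_k1+P_k^*1\le C.\tag{1}$$
We also have
$$\Gamma_t(x',y)\le C(2^kt)^\gamma P_k(x,y)\qquad\text{if }d(x,y)<\tfrac12\text{ and }t\ge2^{-k}+2d(x,x').\tag{2}$$
To see this, take the largest $j\le k$ with $y\in B_j(x)$. Then $t+d(x',y)\ge d(x,x')+2^{-j-1}$, so $\Gamma_t(x',y)\le(2^{j+1}t)^\gamma/\mu(B_{j+1}(x))$.

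**The easy inequality.** By (2) with $x'=x$, we have $K_*a\le C\sup_{j\ge1}A_j|a|$. So $K_*$ is bounded on $L^2$ by the Hardy–Littlewood theorem. (Its covering proof [He, Chapter 2] here uses only balls of bounded radius.)

Let $a$ be an atom on $B(z,r)$. By Cauchy–Schwarz, $\int_{B(z,4r)}K_*a\le C$. Since $K_*a$ vanishes outside $B(z,2)$, this suffices if $r=1$. If $r<1$, cancellation and (K3) give
$$K_*a(x)\le\frac{C}{V(x,d(x,z))}\Big(\frac r{d(x,z)}\Big)^\gamma\qquad\text{for }4r\le d(x,z)<2.$$
The annulus $2^mr\le d(x,z)<2^{m+1}r$, $m\ge2$, thus contributes at most $C2^{-\gamma m}$. Hence $\|K_*a\|_1\le C$.

Each $K_t(x,\cdot)$ is bounded, so $K_*(\sum\lambda_ia_i)\le\sum|\lambda_i|K_*a_i$ pointwise. Since $\|a_i\|_1\le1$, we obtain $\|f\|_1+\|K_*f\|_1\le C\|f\|_{\mathfrak h^1}$.

## 3. The main estimate

Fix a nonzero $f\in L^1$ with $K_*f\in L^1$, and a point $o\in X$. Define, at every point,
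$$F=K_*f+\|f\|_1\sum_{m\ge1}2^{-m}\frac{\mathbf 1_{B(o,m)}}{V(o,m)},\qquad\text{so that}\qquad\|F\|_1=\|f\|_1+\|K_*f\|_1.$$
The second term keeps $F$ away from zero on bounded sets. By (K2) and (K3), we can fix an integer $N\ge4$, independent of $f$, such that
$$K_t(x,y)\ge c/V(x,t)\qquad\text{if }d(x,y)\le2^{2-N}t.\tag{3}$$

Put $F_k(x)=\inf_{B_k(x)}F$ for $k\ge N$, and $F_k=0$ for $k<N$. These functions are upper semicontinuous, nondecreasing in $k$, and at most $F$. Inclusion of balls gives
$$F_j(x)\le F_k(y)\qquad\text{if }j<k\text{ and }d(x,y)<2^{-j-1},\tag{4}$$
and telescoping gives
$$\sum_{k\in\mathbb Z}\int(F_k-F_{k-m})\le m\|F\|_1\qquad(m\ge1).\tag{5}$$

We first move the base points of the kernel to places where $F$ is nearly minimal.

**Lemma 2.** *There are Borel kernels $T_k$, $k\ge N$, such that*

- **(T1)** $0\le T_k\le CP_k$, $\ T_k1\ge2$, *and* $T_k^*1\ge2$;
- **(T2)** $\int|T_k(x,y)-T_k(x,z)|\,dx\le C\min\{1,2^kd(y,z)\}^\gamma$;
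- **(T3)** $|T_kf|\le CF_k$.

*Proof.* Partition $X$ into countably many nonempty Borel sets $Q$ of diameter at most $2^{-k}$. In $Q^+=\bigcup_{x\in Q}B_k(x)$ choose a point $x_Q$ with $F(x_Q)\le2\inf_{Q^+}F$. With $t=2^{N-k}$ and a constant $\Lambda$ fixed below, put
$$T_k(x,y)=\Lambda K_t(x_Q,y)\qquad(x\in Q).$$
Then (T3) holds, and $d(x,x_Q)\le2^{1-k}$ for $x\in Q$.

By (3) and doubling, $T_k\ge c\Lambda A_k$. In view of (1), a large constant $\Lambda$ gives the lower bounds in (T1).

Let $d(y,z)\le2^{-k}$. Both $T_k(x,y)$ and $T_k(x,z)$ vanish unless $d(x,y)<1/2$. So (K1), (K3) and (2) give
$$T_k(x,y)\le CP_k(x,y),\qquad|T_k(x,y)-T_k(x,z)|\le C(2^kd(y,z))^\gamma P_k(x,y).$$
With (1), the second bound gives (T2) for $d(y,z)\le2^{-k}$, and the first gives it for all other pairs. ∎

For a bounded function $b$, put $b_1=0$ and $b_k=A_kb$ for $k\ge2$. Define the local BMO norm
$$\|b\|_*=\sup_{k\ge1,\ x\in X}\int A_k(x,y)\,|b(y)-b_k(x)|\,dy.$$

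**Proposition 3.** *For every bounded real Lipschitz function $b$,*
$$\Big|\int fb\Big|\le C\|b\|_*\|F\|_1.$$

*Proof.* By homogeneity it suffices to prove $|\int fb|\le C\|F\|_1$ when $\|b\|_*\le D^{-2}$.

We build functions $u_k$ that track the averages $b_k$. Let $L>0$ be a threshold, to be chosen in Step 1. Set $u_N=0$ and, for $k\ge N$,
$$\boxed{\ e_k=b_k-u_k,\qquad h_k=\operatorname{sgn}(e_k)\,\mathbf 1_{\{|e_k|>L\}},\qquad u_{k+1}=u_k+T_k^*h_k.\ }$$
We shall prove that
$$|e_k|\le3L\qquad\text{and}\qquad\sum_{k\ge N}\int|h_k|F_k\le C\|F\|_1.\tag{6}$$
This is enough. Indeed, $b=(b-b_m)+e_m+\sum_{k=N}^{m-1}T_k^*h_k$, and $b_m\to b$ uniformly. So Fubini's theorem and (T3) give
$$\Big|\int fb\Big|\le3L\|f\|_1+\sum_{k\ge N}\int|h_k|\,|T_kf|\le C\|F\|_1.$$
Write $g_k=b-u_k$ for the remainder. Each $g_k$ is bounded and each $F_k$ is integrable, so by (1) all integrals below converge absolutely.

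**Step 1. Oscillation bounds that do not depend on $L$.** If $k\ge1$ and $d(x,y)<2^{-k-1}$, then $B_{k+1}(y)\subset B_k(x)\subset B_{k-1}(y)$, so
$$|b_{k+1}(y)-b_k(x)|\le D^2\|b\|_*\le1.\tag{7}$$
In particular $|e_N|=|b_N|\le N$.

Let $k\ge N$, $1\le j\le k$ and $y\in B_j(x)$. By (7), $|b_k-b_j|\le k-j$. Also $|b_j(x)-b_j(y)|\le2$: for $j\ge2$, compare both terms with $b_{j-1}(x)$. Since $|h_i|\le1$, (T2) gives
$$|u_k(x)-u_k(y)|\le C\sum_{i<k}\min\{1,2^{i-j}\}^\gamma\le C(1+k-j).$$
Finally, $|T_k^*h_k|\le C$ by (T1), and
$$g_{k+1}(y)-e_k(x)=\big(b(y)-b_k(x)\big)-\big(u_k(y)-u_k(x)\big)-T_k^*h_k(y).$$
Together these give
$$\sup_{y\in B_j(x)}|e_k(y)-e_k(x)|+\int A_j(x,y)\,|g_{k+1}(y)-e_k(x)|\,dy\le C(1+k-j).\tag{8}$$
Now use $T_k\le CP_k$, (1), and $\sum_{m\ge0}(1+m)2^{-\gamma m}<\infty$. We obtain a constant $C_0\ge N$, *independent of $L$*, such that $|T_k^*h_k|\le C_0$ and
$$\int T_k(x,y)\,|e_k(x)-e_k(y)|\,dx\le C_0,\qquad\int T_k(x,y)\,|g_{k+1}(y)-e_k(x)|\,dy\le C_0.\tag{9}$$
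Fix $L=2C_0$.

**Step 2. The error stays bounded.** Suppose that $e_k(y)>2L$. If $h_k(x)\ne1$, then $e_k(x)\le L$. Hence, for every $x$,
$$h_k(x)\ge1-\tfrac2L|e_k(x)-e_k(y)|.$$
By (T1) and (9), $T_k^*h_k(y)\ge2-2C_0/L=1$. Since
$$e_{k+1}-e_k=(b_{k+1}-b_k)-T_k^*h_k,$$
(7) gives $e_{k+1}(y)\le e_k(y)$. Symmetrically, $e_{k+1}(y)\ge e_k(y)$ if $e_k(y)<-2L$. At every point, $|e_{k+1}-e_k|\le1+C_0\le L$. As $|e_N|\le L$, induction gives $|e_k|\le3L$.

**Step 3. Each correction lowers the remainder.** Let $s_k=\operatorname{sgn}g_{k+1}$, and suppose that $h_k(x)=1$, that is, $e_k(x)>L$. If $s_k(y)\ne1$, then $g_{k+1}(y)\le0$. Hence, for every $y$,
$$s_k(y)\ge1-\tfrac2L|g_{k+1}(y)-e_k(x)|.$$
By (T1) and (9), $T_ks_k(x)\ge1$. The case $h_k(x)=-1$ is symmetric, so
$$|h_k|\le h_k\,T_ks_k.$$
Multiply this by $F_k(x)$, integrate, and replace $F_k(x)$ by $F_k(y)$ in the resulting double integral. Since
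$$s_k\,T_k^*h_k=s_k(g_k-g_{k+1})\le|g_k|-|g_{k+1}|,$$
we get
$$\int|h_k|F_k\le\underbrace{\int F_k\,(|g_k|-|g_{k+1}|)}_{I_k}+\underbrace{\iint T_k(x,y)\,|F_k(x)-F_k(y)|\,dx\,dy}_{J_k}.\tag{10}$$

**Step 4. Both terms telescope.** Summation by parts, with $F_{N-1}=0$, gives
$$\sum_{k=N}^mI_k\le\sum_{k=N}^m\int(F_k-F_{k-1})\,|g_k|.$$
By (4), $(F_k-F_{k-1})(y)\le(F_{k+1}-F_{k-2})(x)$ for $x\in B_{k+1}(y)$. Average over these $x$ and use (1):
$$\int(F_k-F_{k-1})\,|g_k|\le D\int(F_{k+1}-F_{k-2})\,A_{k+1}|g_k|.$$
By (8) with $j=k$ and Step 2, we have $A_{k+1}|g_k|\le D(A_k|g_{k+1}|+C_0)\le C$. So (5) gives $\sum_{k=N}^mI_k\le C\|F\|_1$ for every $m$.

For $J_k$, let $1\le j\le k$ and $d(x,y)<2^{-j}$. By (4),
$$|F_k(x)-F_k(y)|\le(F_k-F_{j-1})(x)+(F_k-F_{j-1})(y).$$
Hence (T1), (1) and (5) give
$$\sum_{k\ge N}J_k\le C\sum_{k\ge N}\sum_{j=1}^k2^{-\gamma(k-j)}\int(F_k-F_{j-1})\le C\sum_{m\ge0}2^{-\gamma m}(m+1)\,\|F\|_1.$$
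Summing (10) now proves (6). ∎

## 4. From the estimate to atoms

This step is the duality $\mathrm{VMO}^*=H^1$ of [CW] in sequence-space form; compare [DGPSS]. The conclusion of Proposition 3 passes to $\operatorname{Re}f$ and $\operatorname{Im}f$ with the same $F$, so we may take $f$ real.

For each $k\ge1$ choose a maximal $2^{-k}$-separated set $Z_k$. Call the balls $B=B_{k-1}(z)$, $z\in Z_k$, the balls of generation $k$; they are indexed by the pairs $(k,z)$. Let $H_B$ be the real space $L^2(B,\mu/\mu(B))$. Let $\Pi_B$ be the identity of $H_B$ if $k=1$, and the orthogonal projection onto functions of mean zero if $k\ge2$.

Every $B_k(x)$ satisfies $B_k(x)\subset B\subset B_{k-2}(x)$ for some $B$ of generation $k$. Hence
$$\|b\|_*\le2D^2\sup_B\|\Pi_Bb\|_{H_B}.$$

Let $b$ be real and Lipschitz with bounded support. Only finitely many balls of each generation meet its support, and $\|\Pi_Bb\|_{H_B}=O(2^{-k})$ in generation $k$. So $(\Pi_Bb)_B$ lies in the $c_0$-sum of the spaces $H_B$.

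By Proposition 3, $(\Pi_Bb)_B\mapsto\int fb$ is a well-defined linear functional of norm at most $C\|F\|_1$ on a subspace of this $c_0$-sum. Extend it by Hahn–Banach. The dual of the $c_0$-sum is the $\ell^1$-sum, so there are $v_B\in H_B$ with
$$\sum_B\|v_B\|_{H_B}\le C\|F\|_1,\qquad\int fb=\sum_B\langle v_B,\Pi_Bb\rangle_{H_B}=\sum_B\int_B\frac{\Pi_Bv_B}{\mu(B)}\,b.$$

Extended by zero, $\Pi_Bv_B/\mu(B)$ is $\|v_B\|_{H_B}$ times an atom. The integrable function $f-\sum_B\Pi_Bv_B/\mu(B)$ annihilates all Lipschitz functions with bounded support. It therefore has integral zero over every bounded closed set, and so vanishes almost everywhere. Thus $f\in\mathfrak h^1(X)$ and
$$\|f\|_{\mathfrak h^1}\le C\|F\|_1=C(\|f\|_1+\|K_*f\|_1).$$
This completes the proof of Theorem 1. ∎

## Appendix A. Heat and Poisson semigroups

**Corollary 4.** *Let $M$ be a complete connected Riemannian $n$-manifold with Ricci curvature bounded below, and let $\mathcal L\ge0$ be its Laplace–Beltrami operator. For $0<\alpha\le1$ and $f\in L^1(M)$,*
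$$\|f\|_{\mathfrak h^1}\asymp\|f\|_1+\Big\|\sup_{0<t\le1}|e^{-t\mathcal L^\alpha}f|\Big\|_1,$$
*where one side is finite if and only if the other is.*

*Proof.* As in [MMV, Section 5], we check that the kernel of $e^{-t^{2\alpha}\mathcal L^\alpha}$ is an approximation of the identity.

The Bishop–Gromov theorem gives $V(x,R)\le C(R/r)^ne^{CR}V(x,r)$ for $r\le R$, so $M$ is locally doubling. The heat kernel $p_s$ is positive and symmetric, and $\int p_s(x,y)\,dx\le1$. For $0<s\le1$ it satisfies the standard bounds [LY, Da, SC]
$$p_s(x,y)+\sqrt s\,|\nabla_yp_s(x,y)|\le\frac{Ce^{-cd(x,y)^2/s}}{V(x,\sqrt s)},\qquad p_s(x,x)\ge\frac c{V(x,\sqrt s)}.$$

Write $d=d(x,y)$ and $\rho=t+d$. Suppose that a kernel $S$ is $C^1$ in $y$, satisfies (K2) and $0\le S_t\le\sup_{s\le1}p_s$, and obeys
$$S_t+\rho\,|\nabla_yS_t|\le C\,\Gamma_t\qquad\text{for }d\le2.\tag{11}$$
Then $S$ is an approximation of the identity. Indeed, integrating (11) along a minimising geodesic gives (K3) for $d\le1$, so $\chi S$ satisfies (K1)–(K3). Moreover $(1-\chi)S_t\le Ce^{-cd^2}/V(y,1)$, which is negligible by Bishop–Gromov.

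For $d\le2$ and $s\le1$, the quoted bounds give
$$p_s+\rho\,|\nabla_yp_s|\le\frac C{V(x,\rho)}\Big(1+\frac\rho{\sqrt s}\Big)^{n+1}e^{-cd^2/s}.\tag{12}$$
Taking $s=t^2$ proves (11) for $S_t=p_{t^2}$ with $\gamma=1$. This settles the case $\alpha=1$.

For $\alpha<1$, the kernel is $\int_0^\infty t^{-2}\eta(s/t^2)\,p_s\,ds$, where $\eta$ is the one-sided $\alpha$-stable density. This density satisfies $0<\eta(s)\le C_ms^{-1-\alpha}\min\{1,s\}^m$ for every $m\ge0$ [Zo, Chapter 2]. The part $s>1$ of the integral is at most $C\int_1^\infty s^{-1-\alpha}p_s\,ds$, so it is negligible.

Let $S_t$ be the part $s\le1$. It is at most $\sup_{s\le1}p_s$, and the range $s\le t^2$ gives (K2). Since $\max\{t,d\}\ge\rho/2$, (12) and the bound on $\eta$ with $m=n+2$ give
$$S_t+\rho\,|\nabla_yS_t|\le\frac{Ct^{2\alpha}}{V(x,\rho)}\int_0^\infty\min\{1,s/\rho^2\}\frac{ds}{s^{1+\alpha}}\le\frac{C(t/\rho)^{2\alpha}}{V(x,\rho)}.$$
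This is (11) with $\gamma=\min\{1,2\alpha\}$. ∎

## Appendix B. The pointwise grand maximal inequality

The following is [MMV, Theorem 3.4]. Our proof is a linear version of Uchiyama's iteration [U1]. Let $\mathcal M$ be the centred Hardy–Littlewood maximal operator.

**Theorem 5.** *Suppose that $V(x,r)\asymp r^n$ for all $r>0$, where $n>0$, and that $K$ satisfies (K1)–(K3), with no support condition. There are $p\in(0,1)$ and $C$ with the following property. Let $0<r\le1$, and let $\phi$ vanish outside $B(o,r)$, with $|\phi|\le r^{-n}$ and $|\phi(y)-\phi(z)|\le r^{-n}(d(y,z)/r)^\gamma$. If $\int|f(y)|(1+d(o,y))^{-n-\gamma}dy<\infty$, then*
$$\Big|\int f\phi\Big|\le C\big(\mathcal M((K_*f)^p)(o)\big)^{1/p}.$$

In [MMV] this is stated for $f\in L^1_{\rm loc}$. We have made explicit the growth condition under which $K_tf$ is defined for every such kernel.

*Proof.* Replacing $d,\mu,K_t$ by $d/r,\ \mu/r^n,\ r^nK_{rt}$, we may assume $r=1$. Put
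$$\rho=1+d(o,\cdot),\qquad W=\rho^{-n-\gamma},\qquad G_k=\Gamma_{2^{-k}},\qquad\omega_k(x,y)=\min\{1,2^kd(x,y)\}^\gamma.$$
Construct $T_k$ as in Lemma 2, now with $F=K_*f+\varepsilon$ and with $\Lambda$ small. Then $c_1\le T_k^*1\le1$ for a constant $c_1>0$. Also $|T_kf|\le CF_k$, $0\le T_k\le CG_k$, and
$$|T_k(x,y)-T_k(x,z)|\le C\omega_k(y,z)\big(G_k(x,y)+G_k(x,z)\big).\tag{13}$$

If $d(x,y)\le\rho(y)/2$, then $W(x)\le CW(y)$. Otherwise $G_k(x,y)\le C2^{-k\gamma}W(y)$. Moreover $\int W\le C$ and $\int G_k(x,y)(1+2^kd(x,y))^{\gamma/2}dx\le C$. Hence, for $0\le\ell\le k$,
$$\begin{aligned}\int G_k(x,y)W(x)\,dx&\le CW(y),\\ \int G_k(x,y)\,\omega_{k-\ell}(x,y)\,(W(x)+W(y))\,dx&\le C2^{-\ell\gamma/2}W(y).\end{aligned}\tag{14}$$

Let $\|\psi\|=\sup|\psi|/W$. Let $[\psi]_k$ be the least constant such that $|\psi(x)-\psi(y)|\le[\psi]_k\,\omega_k(x,y)(W(x)+W(y))$ for all $x,y$. Put $\psi'=\psi-T_k^*\psi$, so that
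$$\psi'(y)=(1-T_k^*1(y))\,\psi(y)+\int T_k(x,y)(\psi(y)-\psi(x))\,dx.$$
Separating the cases $d(x,y)\ge2^{-k}$ and $d(x,y)<2^{-k}$ shows that $[\psi]_k\le\|\psi\|+2^{-\ell\gamma}[\psi]_{k-\ell}$. With (13) and (14), we obtain
$$\|\psi'\|\le(1-c_1)\|\psi\|+C_12^{-\ell\gamma/2}[\psi]_{k-\ell},\qquad[\psi']_k\le C_1\|\psi\|+2^{-\ell\gamma}[\psi]_{k-\ell}.$$
Set $\kappa=c_1/(2C_1)$ and $\theta=1-c_1/2$. For a large fixed integer $\ell\ge N$ and all $k\ge\ell$, it follows that
$$\|\psi'\|+\kappa[\psi']_k\le\theta\big(\|\psi\|+\kappa[\psi]_{k-\ell}\big).$$

Define $\phi_0=\phi$ and $\phi_i=\phi_{i-1}-T_{i\ell}^*\phi_{i-1}$. Since $\|\phi\|+[\phi]_0\le C$, we get $|\phi_i|\le C\theta^iW$. As $fW\in L^1$, (14) justifies Fubini's theorem, and
$$\Big|\int f\phi\Big|=\Big|\sum_{i\ge1}\int\phi_{i-1}\,T_{i\ell}f\Big|\le C\sum_{i\ge1}\theta^i\int WF_{i\ell}.$$

Choose $p<1$ so close to $1$ that $\sigma=n(1-p)/p$ satisfies $\sigma<\gamma$ and $\theta2^{\ell\sigma}<1$. Put $m=\mathcal M(F^p)(o)$, which we may assume finite. Since $B_k(x)\subset B(o,\rho(x))$, we have $F_k^p\le C(2^k\rho)^nm$. Therefore
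$$F_k\le F^pF_k^{1-p}\le CF^p(2^k\rho)^\sigma m^{1/p-1}.$$
Summing over dyadic annuli about $o$ gives $\int F^p\rho^{-n-\gamma+\sigma}\le Cm$. Hence
$$\Big|\int f\phi\Big|\le Cm^{1/p}\sum_{i\ge1}(\theta2^{\ell\sigma})^i\le Cm^{1/p}.$$
Let $\varepsilon\to0$. ∎
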